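\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}
\newcommand{\blo}{\underline{\boldsymbol{v}}}
\newcommand{\bhi}{\overline{\boldsymbol{v}}}

\title{Maximin-Ratio Screening of Multiple Items: A Short Proof}
\author{Claude}
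\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of several items knows only an interval for the buyer's value of each
item and wants the largest guaranteed fraction of the optimal revenue.
\citet{wang} proved that separate randomized prices solve this problem and form
a saddle point with a comonotonic distribution. We give a short, self-contained
proof of the full theorem. The upper bound uses one misreport per type, written
in terms of the buyer's payment plus the value of what she does not receive.
The resulting inequality telescopes, so the proof needs no envelope theorem,
virtual values, or optimization over allocation rules. The same inequality
proves Wang's theorem on grand bundling. We also show that the optimal ratio can
be certified without any worst-case distribution.
\end{abstract}

\section{Introduction}

A posted price is an optimal way to sell one item to one buyer
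\citep{myerson}, whereas optimal mechanisms for several items can be very
complicated \citep{manelli}. Worst-case objectives often bring simple
mechanisms back \citep{carroll,kocyigit}. \citet{wang} established a result of
this kind for the ratio between the seller's revenue and the revenue of a seller
who knows the value distribution. If all that is known is a box containing the
valuations, then it is optimal to post a random price for each item. We reprove
this result (Theorem~1 of that paper), including its saddle-point statement. The
theorem, the mechanism and the worst-case distribution are Wang's. Our
contribution is the proof.

The difficulty is to bound the performance of an arbitrary mechanism. Nature's
distribution lies on a path that bends each time a value reaches its upper
bound. Wang applies the envelope theorem along this path, writes the payment as
a sum of Stieltjes integrals against the allocation probabilities, and exchanges
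the order of integration. The resulting functional problem is solved with a
lemma on unimodal kernels, and its value is then minimized over a family of
distributions.

We replace these steps with one inequality (Lemma~\ref{lem:key}). Call the
buyer's payment plus the value of the items she does not receive her
\emph{cost}. She chooses her report to minimize it. If each of her values grows
by at most a common factor and she keeps her report, the second part of the cost
grows by at most that factor and the payment does not grow at all. This
observation bounds the payment by a difference of two costs, and the differences
telescope along the path. Upper bounds can only slow the growth of the values,
so the bends need no separate treatment. The rest of the proof is the evaluation
of two elementary integrals, \eqref{eq:pay} and \eqref{eq:Z}.

The whole proof is in Sections~\ref{sec:model} and~\ref{sec:saddle}.
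Sections~\ref{sec:touch} and~\ref{sec:bundle} are complements on which it does
not depend.

\subsection{Literature Review}

For one item, logarithmic price distributions were found by \citet{bergemann}
under minimax regret and by \citet{eren} under the ratio objective.
\citet{hartline} surveys short proofs of both results, and our payment
computation is the same as in those proofs. Their upper bounds use the fact that
every one-item mechanism can be treated as a random price, which is not
available with several items. \citet{anunrojwong} treat the ratio objective
through a weighted regret. In their language, our $\phi(\gamma)$ is the
worst-case $\gamma$-regret of the mechanism $M_\gamma$.

For several items, the closest work is \citet{wang}, and we know of no other
proof of its main theorem. \citet{kocyigit} proved the analogous result for
minimax regret by duality, also with a comonotonic worst case. \citet{zhang}
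reproved that result, for lower bounds equal to zero, with virtual values in
quantile space. We use the same quantile parametrization. In Zhang's setting all
values reach their upper bounds together, so the path has no bends. For buyers
with a one-dimensional type, \citet{kwak} extends Myerson's approach to show
that separate pricing is optimal when the ratios between values are monotone, a
property that nature's path has here.

Two general devices that we use are standard. Adding up local incentive
constraints in place of an envelope formula is familiar from discrete duality
arguments such as that of \citet{cai}. Examining the point where the difference
of two functions is largest, as we do in Section~\ref{sec:touch}, is the
comparison argument for first-order equations \citep{crandall}. Relatedly,
\citet{manelli} compare the utilities of mechanisms whose payments are ordered.
Our proofs invoke no result from any of these papers.

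\subsection*{Notation}

For $\bv\in\R_+^J$ we write $|\bv|=\sum_j v_j$. Inequalities between vectors,
the minimum $\wedge$ and the maximum $\vee$ are taken coordinatewise. The
all-ones vector is $\one$, the $j$th unit vector is $e_j$, and
$x^+=\max\{x,0\}$. The set of probability distributions on $\cV$ is
$\Delta(\cV)$.

\section{Model Formulation}\label{sec:model}

A buyer has additive values for $J$ items. Her valuation lies in
$\cV=\prod_{j=1}^J[\lo_j,\hi_j]$, where $0\le\lo_j\le\hi_j<\infty$ and
$|\blo|>0$. Items that are always worthless are discarded, so $\hi_j>0$. A
mechanism $M=(\bq,t)$ consists of an allocation rule $\bq:\cV\to[0,1]^J$ and a
measurable payment rule $t:\cV\to\R_+$. It belongs to the feasible set $\cM$ if
the utility $u(\bv)=\bq(\bv)^\top\bv-t(\bv)$ satisfies incentive compatibility
and individual rationality:
\[
u(\bv)\ge\bq(\bv')^\top\bv-t(\bv')\quad\text{(IC)},\qquad
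u(\bv)\ge0\quad\text{(IR)},\qquad\text{for all }\bv,\bv'\in\cV.
\]
By (IC), $u$ is a maximum of affine functions with slopes in $[0,1]^J$, so it is
continuous.

Let $\Rev(M,\F)=\E_{\F}[t(\bv)]$ and
$\Rev(\OPT,\F)=\sup_{M\in\cM}\Rev(M,\F)$. The seller's problem is
\begin{equation}\label{eq:problem}
\sup_{M\in\cM}\ \inf_{\F\in\Delta(\cV)}\ \frac{\Rev(M,\F)}{\Rev(\OPT,\F)} .
\end{equation}
The saddle-point statement concerns the zero-sum game on
$\cM\times\Delta(\cV)$ with payoff
\[
\cR(M,\F)=\E_{\F}\big[\,t(\bv)/|\bv|\,\big].
\]

For $\gamma\in(0,1]$ define
\[
\bw=\blo\vee e^{-1/\gamma}\,\bhi,\qquad
Q_j(x)=\Big(1+\gamma\ln\frac{x}{\hi_j}\Big)^+,\qquad
\phi(\gamma)=\gamma|\bw|-\sum_j\lo_j\,Q_j(\lo_j),
\]
with $Q_j(0)=0$. The two players' strategies are as follows.
\begin{itemize}
\item \emph{The mechanism $M_\gamma$} offers each item $j$ separately at a
random price with distribution function $Q_j$ on $[\lo_j,\hi_j]$. This price has
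mass $Q_j(\lo_j)$ at $\lo_j$ and density $\gamma/p$ at $p\in(\omega_j,\hi_j]$.
The item is sold if its price is at most the reported value.
\item \emph{The distribution $\F_\gamma$} is the law of
$\bv(s)=(\bw/s)\wedge\bhi\in\cV$, where $s\in(0,1]$ has density $|\bv(s)|/Z$ and
$Z=\int_0^1|\bv(s)|\,ds$.
\end{itemize}
These are Wang's $\phi$, $M_\gamma$ and $\F_\gamma$, written without case
distinctions; the appendix displays the original formulas.

At any realized prices, a truthful report buys a best subset of the items, which
is at least as good as the empty set. Averaging over prices gives
$M_\gamma\in\cM$. Its expected payment is
\begin{equation}\label{eq:pay}
t_\gamma(\bv)=\sum_j\Big(\lo_j\,Q_j(\lo_j)+\gamma\,(v_j-\omega_j)^+\Big)
=\gamma\,|\bv\vee\bw|-\phi(\gamma).
\end{equation}

\begin{proposition}\label{prop:lower}
The function $\phi$ has a unique zero $\gamma^*\in(0,1]$, and
$t_{\gamma^*}(\bv)\ge\gamma^*|\bv|$ for all $\bv\in\cV$.
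\end{proposition}

\begin{proof}
As functions of $\gamma$, the term $\gamma|\bw|$ is continuous and strictly
increasing, and each $Q_j(\lo_j)$ is continuous and nonincreasing. Hence $\phi$
is continuous and strictly increasing. It tends to $-|\blo|<0$ as
$\gamma\downarrow0$, and $\phi(1)=|\bhi|-t_1(\bhi)\ge0$ by \eqref{eq:pay} and
(IR). This gives $\gamma^*$, and the inequality follows from \eqref{eq:pay}.
\end{proof}

\section{Optimality of Separate Randomized Prices}

\subsection{The Saddle Point}\label{sec:saddle}

The following lemma is the only place in the proof where (IC) is applied to an
arbitrary mechanism. It holds for any set of types $\cV\subseteq\R_+^J$.

\begin{lemma}\label{lem:key}
Let $\bv:(0,1]\to\cV$ be a bounded path such that $s\,\bv(s)$ is nondecreasing
in $s$. Then every $(\bq,t)\in\cM$ satisfies
\[
\int_0^1t(\bv(s))\,ds\le|\bv(1)|.
\]
\end{lemma}

\begin{proof}
Write $\bq(s)$ and $t(s)$ for the allocation and payment of type $\bv(s)$. Her
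cost is
\[
c(s)=t(s)+\big(\one-\bq(s)\big)^\top\bv(s)=|\bv(s)|-u(\bv(s)).
\]
This function is bounded and measurable, and (IR) gives
$c(s)\le|\bv(s)|\le|\bv(1)|/s$.

Fix $\theta\in(0,1)$. By (IC), type $\bv(\theta s)$ cannot lower her cost by
reporting $\bv(s)$. Since $\theta\,\bv(\theta s)\le\bv(s)$ and
$\one-\bq(s)\ge0$,
\[
\theta\,c(\theta s)
\;\le\;\theta\,t(s)+\big(\one-\bq(s)\big)^\top\theta\,\bv(\theta s)
\;\le\;c(s)-(1-\theta)\,t(s).
\]
Integrate over $s\in(0,1]$. The left side integrates to
$\int_0^\theta c(s)\,ds$, so
\[
(1-\theta)\int_0^1t(s)\,ds\;\le\;\int_\theta^1c(s)\,ds
\;\le\;(1-\theta)\,\frac{|\bv(1)|}{\theta}.
\]
Divide by $1-\theta$ and let $\theta\uparrow1$.
\end{proof}

\begin{theorem}[\citealp{wang}, Theorem~1]\label{thm:main}
Let $\gamma^*$ be the unique zero of $\phi$. Then
$(M_{\gamma^*},\F_{\gamma^*})$ is a saddle point of $\cR$ with value $\gamma^*$:
\begin{equation}\label{eq:saddle}
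\cR(M,\F_{\gamma^*})\le\gamma^*\le\cR(M_{\gamma^*},\F)
\qquad\text{for all }M\in\cM,\ \F\in\Delta(\cV).
\end{equation}
Moreover, $M_{\gamma^*}$ solves Problem~\eqref{eq:problem}, whose optimal value
is $\gamma^*$.
\end{theorem}

\begin{proof}
Take $\gamma=\gamma^*$. The right inequality in \eqref{eq:saddle} follows from
Proposition~\ref{prop:lower}. For the left one we first compute $Z$. We have
$\gamma\ln(\hi_j/\omega_j)=1-Q_j(\omega_j)$. Also
$\omega_jQ_j(\omega_j)=\lo_jQ_j(\lo_j)$, because either $\omega_j=\lo_j$ or both
sides vanish. Therefore
\begin{equation}\label{eq:Z}
\gamma Z=\gamma\sum_j\omega_j\Big(1+\ln\frac{\hi_j}{\omega_j}\Big)
=|\bw|+\phi(\gamma)=|\bw|.
\end{equation}
On nature's path, $s\,\bv(s)=\bw\wedge s\,\bhi$ is nondecreasing and
$\bv(1)=\bw$. Lemma~\ref{lem:key} thus gives
\[
\cR(M,\F_{\gamma^*})=\frac1Z\int_0^1t(\bv(s))\,ds\le\frac{|\bw|}{Z}=\gamma^*,
\]
which proves \eqref{eq:saddle}.

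Now consider Problem~\eqref{eq:problem}. For every $\F$,
Proposition~\ref{prop:lower} and (IR) give
\[
\Rev(M_{\gamma^*},\F)\ge\gamma^*\,\E_{\F}|\bv|\ge\gamma^*\,\Rev(\OPT,\F).
\]
Conversely, by \eqref{eq:saddle} every $M\in\cM$ has a type $\bv$ with
$t(\bv)\le\gamma^*|\bv|$. Under the point mass at this type, offering the grand
bundle at price $|\bv|$ earns $|\bv|$, so the ratio of $M$ is at most
$\gamma^*$.
\end{proof}

\subsection{Optimality Without a Worst-Case Distribution}\label{sec:touch}

To solve Problem~\eqref{eq:problem}, we used the saddle point only to find a
type who pays at most $\gamma^*|\bv|$. Such a type can also be named directly:
it is the one who gains most from facing $M$ instead of $M_{\gamma^*}$. A reader
interested only in Problem~\eqref{eq:problem} can therefore replace
$\F_\gamma$, Lemma~\ref{lem:key} and \eqref{eq:Z} with the next proposition.

\begin{proposition}\label{prop:touch}
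Take $\gamma=\gamma^*$. Let $u$ and $u^*$ be the utilities under
$M=(\bq,t)\in\cM$ and under $M_{\gamma^*}$. If $\bv$ maximizes the continuous
function $u-u^*$ over $\prod_j[\omega_j,\hi_j]$, then
$t(\bv)\le\gamma^*|\bv|$.
\end{proposition}

\begin{proof}
No price of item $j$ in $M_{\gamma^*}$ is below $\omega_j$. So
$u^*(\bw)=0\le u(\bw)$, and maximality gives $u(\bv)\ge u^*(\bv)$.

Next we show that $q_j(\bv)\le Q_j(v_j)$ for each $j$. If $v_j=\hi_j$, the right
side is $1$. Otherwise, for small $\varepsilon>0$, we apply (IC) for $M$,
maximality, and (IC) for $M_{\gamma^*}$ in turn:
\[
\varepsilon\,q_j(\bv)\le u(\bv+\varepsilon e_j)-u(\bv)
\le u^*(\bv+\varepsilon e_j)-u^*(\bv)\le\varepsilon\,Q_j(v_j+\varepsilon).
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$.

Under $M$, type $\bv$ thus receives no more of any item and has no less utility,
so she pays no more:
\[
t(\bv)=\bq(\bv)^\top\bv-u(\bv)\le\sum_jQ_j(v_j)\,v_j-u^*(\bv)
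=t_{\gamma^*}(\bv)=\gamma^*|\bv|.
\]
The last equality is \eqref{eq:pay} with $\bv\ge\bw$.
\end{proof}

\section{Optimality of Grand Bundling}\label{sec:bundle}

Since Lemma~\ref{lem:key} does not require a box, it also yields Wang's second
theorem. The hypotheses of that theorem ($\brho$-scaled invariance, and
attainment of every intermediate total value) say that $\cV$ contains the
segment below.

\begin{theorem}[\citealp{wang}, Theorem~2]
Let $\cV\subseteq\R_+^J$ have $\ell=\min_{\cV}|\bv|>0$ and
$h=\max_{\cV}|\bv|<\infty$. Suppose that $\cV$ contains
$\{x\brho:\ell\le x\le h\}$ for some $\brho\ge0$ with $|\brho|=1$. Put
$r=1/(1+\ln(h/\ell))$. Then Problem~\eqref{eq:problem} has value $r$, and it is
solved by offering the grand bundle at a price with mass $r$ at $\ell$ and
density $r/p$ on $(\ell,h]$. This mechanism forms a saddle point of $\cR$ with
the law of $x\brho$, where $x$ has density $r/x$ on $[\ell,h)$ and mass $r$ at
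$h$.
\end{theorem}

\begin{proof}
The random price collects $r\ell+r(|\bv|-\ell)=r|\bv|$ from every type. Let
$\bv(s)=\min\{\ell/s,h\}\,\brho$. The stated distribution $\F^*$ is the law of
$\bv(s)$ when $s$ has density $r|\bv(s)|/\ell$ on $(0,1]$. By
Lemma~\ref{lem:key}, every $M\in\cM$ has
$\cR(M,\F^*)=(r/\ell)\int_0^1t(\bv(s))\,ds\le r$. This proves the saddle point.
The last paragraph of the proof of Theorem~\ref{thm:main} now applies with $r$
in place of $\gamma^*$.
\end{proof}

\section{Summary}

Separate logarithmic prices collect at least a fraction $\gamma^*$ of every
type's total value. On average along the path $(\bw/s)\wedge\bhi$, one
telescoping incentive constraint per type shows that no mechanism collects a
larger fraction. These two facts give the optimal mechanism, the optimal ratio
and the saddle point. The upper bound asks only that $s\,\bv(s)$ be
nondecreasing along a bounded path, so it may be useful for other supports as
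well.

\appendix
\section{Agreement with the Original Formulas}

Let $\cS(\gamma)=\{j:\lo_j/\hi_j<e^{-1/\gamma}\}$. For $j\in\cS(\gamma)$ we have
$\omega_j=e^{-1/\gamma}\hi_j$ and $Q_j(\lo_j)=0$. For the other items,
$\omega_j=\lo_j$ and $Q_j(\lo_j)=1+\gamma\ln(\lo_j/\hi_j)$. Substituting gives
\[
\phi(\gamma)=\gamma e^{-1/\gamma}\sum_{j\in\cS(\gamma)}\hi_j
-\sum_{j\notin\cS(\gamma)}\lo_j\big(\gamma\ln(\lo_j/\hi_j)-\gamma+1\big).
\]
The mechanism $M_\gamma$ allocates item $j$ with probability $Q_j(v_j)$. The
$j$th summand of \eqref{eq:pay} is $\gamma(v_j-e^{-1/\gamma}\hi_j)^+$ for
$j\in\cS(\gamma)$, and
$\gamma v_j+\lo_j\big(\gamma\ln(\lo_j/\hi_j)-\gamma+1\big)$ otherwise. Finally,
with $\xi=1/s$, the distribution $\F_\gamma$ is the law of $\xi\bw\wedge\bhi$,
where $\xi\ge1$ has density proportional to $|\xi\bw\wedge\bhi|/\xi^2$. These
are the definitions in \citet{wang}.

\end{document}
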